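\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\Ex{\mathsf E}
\newcommand\Prob{\mathsf P}
\newcommand\Dir{\mathcal D}
\newcommand\ep{\varepsilon}
\newcommand\Ga{\Gamma}

\numberwithin{equation}{section}

\newtheoremstyle{numfirst}{9pt}{9pt}{\itshape}{0pt}{\bfseries}{}{ }
  {\thmnumber{(#2)}\thmname{ #1}}
\newtheoremstyle{numfirstdef}{9pt}{9pt}{\normalfont}{0pt}{\bfseries}{}{ }
  {\thmnumber{(#2)}\thmname{ #1}}

\theoremstyle{numfirst}
\newtheorem{thm}[equation]{Theorem.}
\newtheorem{pro}[equation]{Proposition.}
\newtheorem{lem}[equation]{Lemma.}
\theoremstyle{numfirstdef}
\newtheorem{dfn}[equation]{Definition.}

\begin{document}
\title{Recurrence of greedy random walks on transient graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an infinite, connected, locally finite graph. Greedy random walk
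leaves its current vertex along a uniformly chosen edge that it has not crossed
before, and makes a step of simple random walk if there is no such edge. When
all degrees are even, it is known to be transient whenever simple random walk
is. {\sc Orenshtein and Shinkar} asked for a proof that, whatever the degrees,
it is transient on every graph roughly isometric with $\Z^3$ and on every
non-amenable graph. We show that both statements are false, even for regular
graphs. The construction uses recurrence of greedy random walk on the ladder,
which we also prove and which answers a third question of theirs. On the
positive side, the expected range grows linearly on every non-amenable graph
with bounded degrees, and the walk is transient when the spectral radius is at
most $1/6$.
\end{abstract}
\maketitle

\section{Introduction and results}\label{intro}

Let $X$ be an infinite, connected, locally finite graph without loops or
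multiple edges. We use the same letter for its vertex set. \emph{Greedy random
walk} (GRW) on $X$ is the following process $(Z_n)_{n\ge0}$. Call an edge
\emph{fresh} as long as the walker has not crossed it in either direction, and
call a vertex \emph{exhausted} once none of its edges is fresh. If the current
vertex is not exhausted, the walker crosses one of its fresh edges, chosen
uniformly. This is a \emph{greedy step}. Otherwise the walker chooses uniformly
among all edges at that vertex. This is a \emph{simple step}.

Thus GRW agrees with non-backtracking random walk until it first meets a leaf
or revisits a vertex, while in an exhausted region it moves like simple random
walk (SRW). It becomes a Markov chain when the set of crossed edges is included
in the state.

If a vertex is visited infinitely often, then almost surely so are its
neighbours. Hence, almost surely, either every vertex is visited infinitely
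often or none is. In both cases infinitely many vertices are visited. We say
that GRW is \emph{recurrent} if the first case has probability $1$ for every
starting point, and \emph{transient} if the same holds for the second case.

{\sc Orenshtein and Shinkar} \cite{OS} proved that on a graph whose degrees are
all even, transience of SRW implies transience of GRW. In particular, GRW on
$\Z^d$ is transient for $d\ge3$. Three of the open problems at the end of their
paper concern graphs with odd degrees. One is to decide whether GRW on the
ladder is recurrent. The other two are to prove that GRW is transient on every
graph that is roughly isometric with $\Z^3$, and on every non-amenable graph.
We answer the first and disprove the other two.

The \emph{ladder} is the Cartesian product of $\Z$ with a single edge. Note
that GRW on $\Z$ itself never turns round.

\begin{thm}\label{ladder}
GRW on the ladder is recurrent.
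\end{thm}

Two graphs are \emph{roughly isometric} if there is a map from one to the other
that distorts distances by at most a multiplicative and an additive constant,
and whose image comes within a bounded distance of every vertex.

\begin{thm}\label{euclid}
Let $d\ge3$, and let $D>6d$ be odd. There is a $D$-regular graph, roughly
isometric with $\Z^d$, on which GRW is recurrent.
\end{thm}

A graph with bounded degrees is \emph{non-amenable} if there is $\iota>0$ such
that at least $\iota|S|$ edges leave each finite vertex set $S$. The return
probabilities of SRW then decay exponentially.

\begin{thm}\label{nonamen}
Let $D\ge11$ be odd. There is a non-amenable $D$-regular graph on which GRW is
recurrent.
\end{thm}

By the theorem of \cite{OS}, neither result can hold for even $D$. Some of the
expected behaviour does survive on non-amenable graphs. Write $p^{(n)}(x,y)$
for the transition probabilities of SRW,
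$\rho(X)=\limsup_n p^{(n)}(x,x)^{1/n}$ for its spectral radius, and
$R_n=\{Z_k:k<n\}$ for the range of GRW.

\begin{pro}\label{positive}
{\rm (a)} If $X$ is non-amenable with bounded degrees, then there is $c>0$ such
that $\Ex|R_n|\ge cn$ for all $n$.\\[4pt]
{\rm (b)} If $\rho(X)\le1/6$, then GRW on $X$ is transient.
\end{pro}

The graphs of Theorems \ref{euclid} and \ref{nonamen} are built around a
distinguished centre. We do not decide whether GRW is transient on periodic
lattices of odd degree, a special case that is singled out in \cite{OS}.

In \S\ref{background} we collect the facts about SRW that will be needed and
discuss earlier work. All proofs are in \S\ref{proofs}, and \S\ref{final}
contains a few comments.

\section{Simple random walk, parity, and excitation}\label{background}

\noindent
{\bf A. Simple random walk.} For $F:X\to\R$ and finitely supported
$u:X\to\R$, put
$$
\Delta F(x)=\sum_{y\sim x}\bigl(F(y)-F(x)\bigr),\qquad
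\Dir_X(u)=\sum_{\{x,y\}\text{ edge}}\bigl(u(x)-u(y)\bigr)^2,
$$
and $\langle F,u\rangle=\sum_xF(x)u(x)$. For a non-negative function $w$ and a
set $S$ we write $w(S)=\sum_{x\in S}w(x)$.

If $U\subset X$ is finite, let $G_U(x,y)$ be the expected number of visits to
$y$ that SRW started at $x$ makes before it leaves $U$, divided by $\deg(y)$.
This kernel is symmetric and vanishes outside $U\times U$. On $U\times U$ it is
the inverse of the matrix of $-\Delta$. We shall use the following standard
facts.

\begin{pro}\label{facts}
\begin{itemize}
\item[(a)] $\langle w,G_Uw\rangle$ is the maximum of
$\langle w,u\rangle^2/\Dir_X(u)$ over all $u\ne0$ supported in $U$. In
particular, it increases with $U$.
\item[(b)] If $y\in U$, then for all $x,x'$,
$$
G_U(x,x')=G_{U\setminus\{y\}}(x,x')+\frac{G_U(x,y)\,G_U(y,x')}{G_U(y,y)}\,.
$$
\item[(c)] For $d\ge3$ there is $g<\infty$ such that
$\|u\|_{2d/(d-2)}^2\le g\,\Dir_{\Z^d}(u)$ for all finitely supported $u$.
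\item[(d)] A graph $X$ with bounded degrees is non-amenable if and only if
there is $g<\infty$ such that $\|u\|_2^2\le g\,\Dir_X(u)$ for all finitely
supported $u$. Among graphs with bounded degrees, this property is preserved by
rough isometries.
\item[(e)] There is $c_0>0$ such that for every even $r\ge4$ there is a
$3$-regular graph $V$ with $r$ vertices on which
$\Dir_V(u)\ge c_0\|u-\bar u\|_2^2$ for all $u$. Here $\bar u$ is the mean of
$u$.
\end{itemize}
\end{pro}

Statement (a) is the Cauchy--Schwarz inequality for the form $\Dir_X$, and (b)
comes from splitting a path at its first visit to $y$. For (c) and (d), see
{\sc Woess} \cite{Woe}, \S\S4, 10 and 14. Statement (e) follows from the
isoperimetric inequality for random regular graphs of {\sc Bollob\'as}
\cite{Bol} together with the discrete Cheeger inequality; see also \cite{HLW}.

\medskip\noindent
{\bf B. Parity.} GRW was studied in \cite{OS} and by {\sc Berenbrink, Cooper
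and Friedetzky} \cite{BCF}, mainly as a fast way to cover a finite graph. Both
papers use the following observation. If all degrees are even, then a maximal
run of greedy steps can only end at the vertex where it began. When these
closed trails are deleted, what remains is a trajectory of SRW.

In the presence of odd degrees, a run of greedy steps may end elsewhere, and
the comparison with SRW is lost. For cover times, the case of random cubic
graphs was analysed by {\sc Cooper, Frieze and Johansson} \cite{CFJ}.

\medskip\noindent
{\bf C. Excitation.} The excited random walk of {\sc Benjamini and Wilson}
\cite{BW} receives a drift at its first visit to each vertex. {\sc Kozma}
\cite{Koz} showed that on $\Z^d$, an excitation directed towards the origin
produces recurrence in every dimension. Our examples imitate this effect. GRW
has no preferred direction, so the excitation has to come from the shape of the
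graph. It is produced by finite pieces which we call valves. The recurrence
criterion that we need is proved below and applies to non-amenable graphs as
well.

For the ladder we compare the displacement of the walker with the total drift
that it has collected. This is the method used by {\sc Zerner} \cite{Zer} for
excited walks on $\Z$.

\section{Proofs}\label{proofs}

Give each crossed edge $e$ the orientation of its first crossing, from $e^-$ to
$e^+$. For $F:X\to\R$, let
$$
\Ga_n(F)=\sum_e\bigl(F(e^+)-F(e^-)\bigr),
$$
where the sum runs over the edges crossed in the first $n$ steps. This is the
total change of $F$ along the greedy steps. We write $\sum'$ for a sum over
those times $k$ at which the step from $Z_k$ is simple.

The exit time from a finite set has finite mean, because the walker makes
boundedly many greedy steps there and performs SRW in between. Hence, if a
stopping time $T$ is at most the exit time from some finite set, optional
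stopping gives
\begin{equation}\label{dynkin}
\Ex F(Z_T)-F(Z_0)=\Ex\,\Ga_T(F)
+\Ex\sideset{}{'}\sum_{k<T}\frac{\Delta F(Z_k)}{\deg(Z_k)}\,.
\end{equation}
The first lemma controls the last term.

\begin{lem}\label{energy}
Suppose that $u(x)^2\le g\,\Dir_X(u)$ for all $x\in X$ and all finitely
supported $u$. Then for every $w\ge0$ and every finite stopping time $T$,
$$
\Ex\sideset{}{'}\sum_{k<T}\frac{w(Z_k)}{\deg(Z_k)}
\le\Ex\sqrt{g\,|R_T|\,\langle w,G_{R_T}w\rangle}\,.
$$
\end{lem}

\begin{proof}
List the vertices $y_1,y_2,\dots$ in the order in which they become exhausted.
If a step exhausts both ends of its edge, list the vertex of departure first.
Put $U_j=\{y_1,\dots,y_j\}$.

Every maximal run of simple steps begins immediately after a greedy step, at a
vertex which that greedy step has just exhausted. So it begins at some $y_j$,
at a moment when the set of exhausted vertices is exactly $U_j$. The run is a
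SRW stopped on leaving $U_j$. Given the past, the expected sum of $w/\deg$ over
the run is therefore $G_{U_j}w(y_j)$. Different runs have different indices
$j$, and $U_j\subset R_T$ if the run begins before time $T$. Thus the left hand
side is at most
$$
\Ex\sum_{j\,:\,U_j\subset R_T}G_{U_j}w(y_j)\,.
$$
By Proposition \ref{facts}(a) we have $G_{U_j}(y_j,y_j)\le g$. Proposition
\ref{facts}(b) then gives
$$
\bigl(G_{U_j}w(y_j)\bigr)^2\le
g\,\bigl(\langle w,G_{U_j}w\rangle-\langle w,G_{U_{j-1}}w\rangle\bigr).
$$
These bounds add up to at most $g\,\langle w,G_{R_T}w\rangle$, and there are at
most $|R_T|$ terms. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{positive}]
(a) Let $M$ bound the degrees, and take $g$ from Proposition \ref{facts}(d).
For $w=\deg$ we have $\langle w,G_Uw\rangle\le gM^2|U|$. By Lemma \ref{energy},
the expected number of simple steps before time $n$ is at most $gM\,\Ex|R_n|$.
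There are at most $M|R_n|$ greedy steps. Hence $n\le(1+g)M\,\Ex|R_n|$.

\smallskip\noindent
(b) Fix a possible trajectory of length $n$ and a vertex $x$ from which it
makes $k\ge1$ greedy steps. Let $r_j$ be the number of fresh edges at $x$ just
before the $j$-th of them. Clearly $r_j\ge k-j+1$. Also
$r_j\ge\deg(x)-2j+1$, since until then there have been $j-1$ departures and at
most $j$ arrivals. With $a=\max\{k,\deg(x)/2\}$ it follows that $r_j\ge a-j+1$
for all $j\le k$. Therefore
$$
r_1\cdots r_k\ge(a/k)^k\,k!\ge\bigl(\deg(x)/(2\mathrm e)\bigr)^k.
$$
Taking the product over $x$, we see that the trajectory is at most
$(2\mathrm e)^n$ times as likely for GRW as for SRW. Consequently
$\Prob[Z_n=Z_0]\le\bigl(2\mathrm e\,\rho(X)\bigr)^n$, which is summable.
\end{proof}

\bigskip\noindent
{\bf The ladder.}
\emph{Column} $k$ of the ladder consists of the two vertices above $k\in\Z$,
which are joined by a \emph{rung}. We also need the \emph{half-ladder}. It
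consists of the columns $k\ge1$ and one further vertex, which is joined to both
vertices of column $1$ and counts as column $0$.

\begin{lem}\label{return}
On the ladder and on the half-ladder, after any finite history that ends in a
positive column, GRW almost surely reaches column $0$.
\end{lem}

\begin{proof}
Condition on the history and count time from its end. Choose $k_0$ larger than
all columns visited so far. For $k\ge k_0$, let $p_k$ be the probability to
reach column $k$ before column $0$. Let $n>k_0$, and let $T$ be the first time
in column $0$ or $n$. The column number $F$ satisfies $\Delta F=0$ in all
positive columns. So \eqref{dynkin} yields
$$
n\,p_n\le k_0+\sum_{k=1}^n\Ex\gamma_k\,,
$$
where $\gamma_k\le2$ is the contribution to $\Ga_T(F)$ of the two edges between
columns $k-1$ and $k$. We claim that
\begin{equation}\label{threequarters}
\Ex\gamma_k\le\tfrac34\,p_k\qquad\text{for }k_0\le k<n\,.
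\end{equation}

Suppose that column $k$ is first reached before time $T$, at the vertex $v$ and
along the edge $e$. This edge contributes $+1$. Let $v'$ be the other vertex of
the column and $e'$ the other edge. With conditional probability $1/4$, the
next two steps cross the rung and then $e'$, so that $e'$ contributes $-1$.

Let $A$ be the event that before time $T$, while $e'$ is still fresh, the
walker makes a simple step from $v$ along $e$ or along the rung. This event is
disjoint from the one just described. The first such step is equally likely to
use either edge. Suppose that it uses the rung. Since $v$ is exhausted, $v'$
has been visited earlier, and at its first visit it was entered and left along
two different edges. So $e'$ is the only fresh edge at $v'$. It is crossed next
and contributes $-1$.

On the other hand, $e'$ can contribute $+1$ only if the walker first returns to
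column $k-1$ along $e$. In that case $A$ occurs and the first step in question
uses $e$. Altogether,
$$
\Ex\gamma_k\le p_k-\tfrac14p_k-\tfrac12\Prob(A)+\tfrac12\Prob(A),
$$
which is \eqref{threequarters}.

We obtain $n\,p_n\le3k_0+\frac34\sum_{k=k_0}^{n-1}p_k$. The limit $p_\infty$ of
the decreasing sequence $(p_k)$ thus satisfies $p_\infty\le\frac34p_\infty$,
and $p_\infty=0$. Since the walker leaves every finite set, it reaches
column $0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{ladder}]
By Lemma \ref{return} and symmetry, column $0$ is almost surely visited
infinitely often. Hence so is every vertex.
\end{proof}

\bigskip\noindent
{\bf Valves.}
A fresh path whose inner vertices have degree $2$ is crossed at the first
attempt. A long fresh ladder needs many attempts. We put the two in series.

\begin{dfn}\label{valve}
Let $N,\ell\ge1$. A \emph{valve} with \emph{tail} $x$ and \emph{head} $y$
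consists of
\begin{itemize}
\item a ladder with columns $1,\dots,N$, where $y$ is joined to both vertices
of column $1$ and a new vertex $z$ is joined to both vertices of column $N$,
and
\item a path of length $\ell$ from $x$ to $z$, called the \emph{slide}.
\end{itemize}
All its vertices other than the \emph{ends} $x$ and $y$ are called
\emph{inner}.
\end{dfn}

From now on, $X$ is obtained from an infinite connected graph $H$ by attaching
valves with disjoint sets of inner vertices, all with the same $N$ and $\ell$.
The two ends of each valve are distinct vertices at distance at most $L$ in
$H$. All degrees in $X$ are at most $M$; note that this condition does not
involve $N$ or $\ell$. Clearly $X$ is roughly isometric with $H$.

A function $F$ on $H$ is always extended to $X$ so that $\Delta F=0$ at all
inner vertices. The effective conductance of a valve is
$\kappa=1/\bigl(\ell+(N+1)/2\bigr)$. Hence, for $x\in H$,
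\begin{equation}\label{laplace}
\Delta F(x)=\sum_{x'\sim x\text{ in }H}\bigl(F(x')-F(x)\bigr)
+\kappa\sum_{x''}\bigl(F(x'')-F(x)\bigr),
\end{equation}
where $x''$ runs through the other ends of the valves at $x$. For a valve $v$
with tail $x$ and head $y$, put $\nabla F(v)=F(y)-F(x)$. With
$\theta=\kappa\ell$, the function $F$ changes by $\theta\,\nabla F(v)$ along
the slide. Its absolute increments along all other edges of $v$ add up to
$2(1-\theta)|\nabla F(v)|$.

Consider a valve that does not have $Z_0$ as an inner vertex. When its slide is
entered for the first time, it is crossed completely in one run of greedy
steps. We say that it is used \emph{forwards} if this run goes from $x$ to $z$,
and \emph{backwards} otherwise.

\begin{lem}\label{oneway}
Given $M$, $L$ and $\ep>0$, there is $N$ such that the following holds for
every $\ell$ and every such valve. Given the history up to the first visit to
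the head, the probability that the slide is used backwards is at most $\ep$.
\end{lem}

\begin{proof}
Let $x$ be the tail and $y$ the head. At the first visit to $y$, either the
slide has already been used forwards, or the whole valve is fresh. We need only
consider the second case, and we count time from that visit.

Put $k_0=M$. Choose $k_1<k_2<\dots<k_L$ such that $k_i-M$ independent trials
with success probability $1/M$ give at least $k_{i-1}$ successes with
probability at least $1-\ep/(2L)$. Take a shortest path
$x=x_0,x_1,\dots,x_r=y$ in $H$, where $r\le L$. We may generate the simple
steps from each $x_i$ by an independent sequence of uniformly chosen
neighbours. With probability at least $1-\ep/2$, for each $i=1,\dots,r$ the
first $k_i-M$ entries at $x_i$ contain $x_{i-1}$ at least $k_{i-1}$ times.

Assume that this is the case, and that the walker stands at $y$ after at least
$k_L$ departures from $y$. At most $M$ departures from any vertex are greedy.
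By downward induction, there have been at least $k_i$ departures from $x_i$ for
every $i$. In particular $x$ is exhausted, and the slide is no longer fresh.

So, outside an event of probability $\ep/2$, the slide can be used backwards
only if column $N$ is reached during one of the first $k_L$ excursions from $y$
into the valve, while the slide is still fresh. Until column $N$ is reached or
the slide is entered, these excursions follow the rule of GRW on the
half-ladder. Indeed, given that the walker steps from $y$ into the valve, it
chooses uniformly among the fresh ones of the two edges, or among both if
neither is fresh. By Lemma \ref{return}, the first $k_L$ excursions on the
half-ladder are almost surely finite. For large $N$ they reach column $N$ with
probability at most $\ep/2$.
\end{proof}

\begin{dfn}\label{follow}
Let $K\ge1$ and $m:H\to(0,\infty)$. A function $F$ on $H$ \emph{follows the
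valves} with weight $m$ and constant $K$ if, for all but finitely many
$x\in H$,
\begin{itemize}
\item[(i)] $|F(x')-F(x)|\le K\,m(x)$ for each neighbour $x'$ of $x$ in $H$,
\item[(ii)] $0\le\nabla F(v)\le KL\,m(x)$ for each valve $v$ with an end at
$x$, and
\item[(iii)] $\nabla F(v_x)\ge L\,m(x)/K$ for some valve $v_x$ with tail $x$.
\end{itemize}
\end{dfn}

Given $M$ and $K$, we now fix the parameters in the following order.
\begin{equation}\label{parameters}
\begin{gathered}
L\text{ odd with }L\ge2MK(MK+3),\qquad\ep=1/(2MKL),\\
N\text{ as in Lemma \ref{oneway}},\qquad
\ell\text{ so large that }1-\theta\le\ep\text{ and }\kappa L^2\le1/4\,.
\end{gathered}
\end{equation}
They do not depend on $H$ in any other way.

Let $\tau_n$ be the time of the $n$-th visit to $H$. Up to that time the walker
stays in a fixed finite set. Call a stopping time $T$ \emph{admissible} if
$Z_T\in H$ and $T\le\tau_n$ for some $n$. Then \eqref{dynkin} applies. Write
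$S_T=R_T\cap H$.

\begin{lem}\label{gain}
If $F$ follows the valves with weight $m$ and constant $K$, then there is
$C<\infty$ such that for all admissible $T$,
$$
\Ex\,\Ga_T(F)\ge\Ex\,m(S_T)-C\,.
$$
\end{lem}

\begin{proof}
Put $p(x)=\Prob[x\in S_T]$ and $\Sigma=\sum_xp(x)m(x)=\Ex\,m(S_T)$. Discard
the finitely many edges of $H$ and valves that have an end where Definition
\ref{follow} fails. Discard also the valve that has $Z_0$ as an inner vertex,
if there is one. This changes $\Ga_T(F)$ by a bounded amount.

An edge of $H$ that is crossed by time $T$ is first crossed from a vertex of
$S_T$. By (i), these edges contribute at least $-MK\,\Sigma$ to the
expectation.

A valve that is entered by time $T$ has an end in $S_T$. By (ii), the edges of
valves outside the slides contribute at least
$-2(1-\theta)MKL\,\Sigma\ge-\Sigma$.

Since $Z_T\in H$, no slide is partly used at time $T$. Let $a_v$ and $b_v$ be
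the probabilities that the slide of $v$ has been used forwards and backwards,
respectively. The slides contribute $\theta\sum_v(a_v-b_v)\nabla F(v)$. If $y$
is the head of $v$, then $b_v\le\ep\,p(y)$ by Lemma \ref{oneway}. Hence
$$
2\sum_vb_v\,\nabla F(v)\le2\ep MKL\,\Sigma=\Sigma\,.
$$
At the first visit to $x$, the slide of $v_x$ either has just been used
backwards or is fresh. In the second case it is chosen next with probability at
least $1/M$. Thus $a_{v_x}\ge p(x)/M-b_{v_x}$. Only finitely many of the $v_x$
have been discarded, and $\theta\ge1/2$. By (ii) and (iii), the slides
therefore contribute at least
$$
\frac{L}{2MK}\,\Sigma-\Sigma-C\ge(MK+2)\,\Sigma-C\,.
$$
The three contributions add up to the stated bound.
\end{proof}

\bigskip\noindent
{\bf A recurrence criterion.}
We use two functions. The first, $f$, measures the distance from the centre. It
shows that the range cannot be sparse, because on a sparse range the inward
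push of the valves outweighs the outward drift of SRW. The second, $h$, is
bounded. It shows that a range which is not sparse forces infinitely many
returns.

\begin{pro}\label{criterion}
Given $M$, $K$ and $g$, choose the parameters as in \eqref{parameters}. There
is $\eta>0$, depending only on these numbers, such that GRW on $X$ is recurrent
whenever the following conditions hold.
\begin{itemize}
\item[(a)] $u(x)^2\le g\,\Dir_H(u)$ for all $x\in H$ and all finitely supported
$u$ on $H$.
\item[(b)] A bounded function $h$ follows the valves with some weight $m$ and
constant $K$, and $\Delta h\ge0$ outside a finite set.
\item[(c)] There is $f\ge0$ such that $-f$ follows the valves with weight $1$
and constant $K$.
\item[(d)] Let $w=\max\{\Delta f,0\}$. There is $\delta>0$ such that for each
finite $B\subset H$ there is $C_B<\infty$ with
$$
\langle w,u\rangle^2\le\bigl(\eta\,|S|+C_B\bigr)\,\Dir_H(u)
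$$
whenever $u$ is supported in a finite set $S\subset H$ with
$m(S\setminus B)\le\delta$.
\end{itemize}
\end{pro}

\begin{proof}
A valve has $A=2N+\ell$ inner vertices, so each vertex of $X$ is within
distance $A$ of $H$. By (a), the hypothesis of Lemma \ref{energy} holds on $X$
with the constant $g'=2(g+A)$. Moreover $|R_T|\le(1+MA)(|S_T|+1)$. We define
$\eta$ by
$$
g'\,(1+MA)\,\eta=1/4\,.
$$
Let $S_\infty$ be the set of all vertices of $H$ that are ever visited. It is
almost surely infinite.

\smallskip\noindent
\emph{Step 1: $m(S_\infty)=\infty$ almost surely.} Fix a finite set
$B\subset H$. Let $\sigma$ be the first time at which the vertices of
$H\setminus B$ visited so far, including the current one, have total weight
greater than $\delta$. Then $T=\min\{\sigma,\tau_n\}$ is admissible, and
$m(S_T\setminus B)\le\delta$.

The function $w$ vanishes outside $H$, and $\Dir_H(u|_H)\le\Dir_X(u)$. By (d)
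and Proposition \ref{facts}(a), we get
$\langle w,G_{R_T}w\rangle\le\eta|S_T|+C_B$. Therefore
$$
\sqrt{g'\,|R_T|\,\langle w,G_{R_T}w\rangle}
\le\tfrac12\sqrt{(|S_T|+1)(|S_T|+C_B/\eta)}\le\tfrac12|S_T|+C\,.
$$
Here and below, $C$ denotes constants that do not depend on $n$. We apply
\eqref{dynkin} to $f$, and use Lemma \ref{gain} for $-f$ and Lemma
\ref{energy} for $w$. This gives
$$
0\le\Ex f(Z_T)\le-\Ex|S_T|+\tfrac12\,\Ex|S_T|+C\,.
$$
Letting $n\to\infty$, we find $\Ex|S_\sigma|<\infty$. Hence $\sigma<\infty$,
that is, $m(S_\infty\setminus B)>\delta$ almost surely. As this holds for every
finite $B$, the claim follows.

\smallskip\noindent
\emph{Step 2: recurrence.} Let $B_0\subset H$ be a non-empty finite set outside
which $\Delta h\ge0$. Fix $j$, let $\sigma$ now be the time of the $j$-th visit
to $B_0$, and put $T=\min\{\sigma,\tau_n\}$. In formula \eqref{dynkin} for $h$,
the left hand side is bounded and the last term is at least
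$-j\max_{B_0}|\Delta h|$. By Lemma \ref{gain}, $\Ex\,m(S_T)\le C$. Thus
$m(S_\sigma)<\infty$ almost surely, and Step 1 shows that $\sigma<\infty$.
So $B_0$ is almost surely visited infinitely often.
\end{proof}

The next lemma allows us to ignore regularity.

\begin{lem}\label{regular}
Let $D\ge3$ be odd, and let $X$ be a graph with degrees at most $D$ on which
GRW is recurrent. Then GRW is recurrent on some $D$-regular graph that is
roughly isometric with $X$.
\end{lem}

\begin{proof}
From the complete graph on $D+2$ vertices, remove the edges of a path of length
$2$ and of a perfect matching of the other $D-1$ vertices. In the resulting
graph $W$, one vertex has degree $D-1$ and all others have degree $D$. Join
each $x\in X$ to that vertex in $D-\deg(x)$ new copies of $W$.

GRW on the new graph leaves every finite set, so it makes infinitely many steps
along edges of $X$. Given that a step from $x$ uses an edge of $X$, this edge
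is uniform among the fresh edges of $X$ at $x$ if there are any, and among all
edges of $X$ at $x$ otherwise. These steps therefore form a GRW on $X$, and the
vertices of $X$ are visited infinitely often.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{euclid}]
Let $H=\Z^d$, $M=6d$ and $K=2d$, and take $g$ from Proposition
\ref{facts}(c). Write $|x|$ for the Euclidean norm and $e_1,\dots,e_d$ for the
unit vectors. For each $x$ and $i$, join $x$ and $x+Le_i$ by a valve whose head
is the one of these two points that has the smaller norm. The norms differ
because $L$ is odd. Each vertex is an end of $2d$ valves, so all degrees are at
most $6d$. We verify the conditions of Proposition \ref{criterion} with
$$
f(x)=|x|,\qquad h(x)=\max\{1,|x|\}^{1-d},\qquad m(x)=\max\{1,|x|\}^{-d}.
$$

Condition (a) follows from Proposition \ref{facts}(c). The norm changes by at
most $1$ along an edge of $H$, and it decreases by at most $L$ along a valve.
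For large $|x|$, let $v_x$ be the valve that reduces a coordinate of $x$ of
largest modulus. Along $v_x$ the norm decreases by at least
$(1-o(1))L/\sqrt d$ as $|x|\to\infty$. Hence $-f$ and $h$ follow the valves
with constant $K$ and with weights $1$ and $m$, respectively.

By \eqref{laplace} and Taylor's formula, as $|x|\to\infty$,
$$
\begin{aligned}
\Delta h(x)&=(1+\kappa L^2)(d-1)\,|x|^{-d-1}+O\bigl(|x|^{-d-3}\bigr),\\
\Delta f(x)&=(1+\kappa L^2)(d-1)\,|x|^{-1}+O\bigl(|x|^{-3}\bigr).
\end{aligned}
$$
Thus (b) and (c) hold, and $w\le C_1m^{1/d}$ on $\Z^d$ for some constant $C_1$.

Let $u$ be supported in $S$, where $m(S\setminus B)\le\delta$. On
$S\setminus B$ we apply H\"older's inequality with the exponents $2$, $d$ and
$2d/(d-2)$. Together with Proposition \ref{facts}(c), it gives
$$
|\langle w,u\rangle|\le
\bigl(|S|^{1/2}\,C_1\,\delta^{1/d}+w(B)\bigr)\sqrt{g\,\Dir_H(u)}\,.
$$
So (d) holds as soon as $2gC_1^2\delta^{2/d}\le\eta$. Hence GRW on $X$ is
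recurrent, and Lemma \ref{regular} completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{nonamen}]
Let $M=11$, $K=8$ and $g=(1+c_0^{-1/2})^2$, where $c_0$ is the constant of
Proposition \ref{facts}(e). These numbers determine $L$, $N$, $\ell$ and
$\eta$. Let $Q\ge4L$ be an integer, to be chosen at the end.

\smallskip\noindent
\emph{The graph.} The vertex set of $H$ is the disjoint union of \emph{levels}
$V_n$, $n\ge0$, with
$$
|V_n|=2Q\cdot2^{\lfloor n/Q\rfloor}.
$$
On each level we put a $3$-regular graph as in Proposition \ref{facts}(e). For
$n\ge1$ we choose a map $\pi:V_n\to V_{n-1}$ whose fibres all have the same
size, which is $1$ or $2$, and we join each $x\in V_n$ to $\pi(x)$. This
defines $H$. For $x\in V_n$ with $n\ge L$, we attach a valve with tail $x$ and
head $\pi^L(x)$. A vertex has at most $6$ neighbours in $H$. It is the tail of
at most one valve and the head of at most two. So all degrees in $X$ are at
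most $11$.

Every vertex has exactly two preimages under $\pi^Q$. Hence the
$Q$-neighbourhood of a finite set $S\subset H$ contains at least $|S|$ vertices
outside $S$. Each of them is within distance $Q$ of an edge that leaves $S$.
Since the degrees are bounded, $H$ is non-amenable, and so is $X$.

We shall use that for all $n\ge0$,
\begin{equation}\label{tails}
\frac{Q}{2|V_n|}\le\sum_{k>n}\frac1{|V_k|}\le\frac{2Q}{|V_n|}\le1\,.
\end{equation}

\smallskip\noindent
\emph{Condition} (a). Let $\bar u_n$ be the mean of $u$ on $V_n$. Then
$\bar u_k-\bar u_{k-1}$ is the mean of $u(x)-u(\pi x)$ over $x\in V_k$, so that
$\sum_k|V_k|(\bar u_k-\bar u_{k-1})^2\le\Dir_H(u)$. By \eqref{tails} and the
Cauchy--Schwarz inequality, $\bar u_n^2\le\Dir_H(u)$. Also
$(u(x)-\bar u_n)^2\le\Dir_H(u)/c_0$ for $x\in V_n$. This proves (a).

\smallskip\noindent
\emph{Condition} (b). We look for a function with a constant value $h_n$ on
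each $V_n$ which sends a unit current through the cut between $V_{n-1}$ and
$V_n$, for every $n\ge1$. In terms of $a_n=|V_n|(h_{n-1}-h_n)$, this means
$$
a_n=1-\kappa\sum_{j=\max\{n,L\}}^{n+L-1}\;\sum_{k=j-L+1}^{j}
\frac{|V_j|}{|V_k|}\,a_k\qquad(n\ge1).
$$
The double sum has at most $L^2$ terms, each ratio is at most $2$, and
$2\kappa L^2\le1/2$. So the right hand side defines a contraction, in the
supremum norm, of the set of sequences with values in $[1/2,1]$. Let $(a_n)$ be
its fixed point, and put
$$
h_n=\sum_{k>n}\frac{a_k}{|V_k|}\,,\qquad
h(x)=h_n\quad\text{and}\quad m(x)=\frac1{|V_n|}\quad\text{for }x\in V_n\,.
$$
By \eqref{tails}, $Q/(4|V_n|)\le h_n\le2Q/|V_n|\le1$.

By \eqref{laplace}, $\Delta h$ is constant on each level. For $n\ge1$, its sum
over $V_n$ is the difference of the currents through the two adjacent cuts.
Hence $\Delta h=0$ outside $V_0$. Along an edge of $H$ at $x$, the function $h$
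changes by at most $m(x)$. For each valve $v$ at $x$ we have
$0\le\nabla h(v)\le2L\,m(x)$, and $\nabla h(v)\ge L\,m(x)/2$ if $x$ is the
tail. This proves (b).

\smallskip\noindent
\emph{Condition} (c). Put $f=-Q\log h\ge0$ on $H$. The ratio
$(h_{n-1}-h_n)/h_n$ lies between $1/(4Q)$ and $4/Q$. So from each level to the
next, $f$ increases by at least $1/8$ and at most $4$. This proves (c).

\smallskip\noindent
\emph{Condition} (d). Let $x\in H\setminus V_0$, and let $y$ be one of the at
most $M$ vertices that appear in \eqref{laplace}, with coefficient
$c_y\in\{1,\kappa\}$. Put $s_y=(f(y)-f(x))/Q$, so that $|s_y|\le4L/Q\le1$. From
$\Delta h(x)=0$ we get
$$
0=\sum_yc_y\bigl(\mathrm e^{-s_y}-1\bigr)\le\sum_yc_y\bigl(s_y^2-s_y\bigr).
$$
Therefore $w(x)\le w_0=16ML^2/Q$.

Take $\delta=1/2$. Given a finite set $B$, let $B'$ be the union of $V_0$ and
the levels that meet $B$. Suppose that $u$ is supported in $S$, where
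$m(S\setminus B)\le1/2$. On each level $V_n$ outside $B'$, the function $u$
vanishes on at least half of the vertices, whence
$$
\sum_{x\in V_n}u(x)^2\le2\sum_{x\in V_n}\bigl(u(x)-\bar u_n\bigr)^2
\le\frac2{c_0}\,\Dir_{V_n}(u)\,.
$$
Summing over these levels and using (a) on $B'$, we obtain
$$
|\langle w,u\rangle|\le
\Bigl(w_0\sqrt{2|S|/c_0}+w(B')\sqrt g\,\Bigr)\sqrt{\Dir_H(u)}\,.
$$
Thus (d) holds if $4w_0^2/c_0\le\eta$. This is true for large $Q$, because $L$
and $\eta$ do not depend on $Q$.

By Proposition \ref{criterion}, GRW on $X$ is recurrent. Lemma \ref{regular}
and Proposition \ref{facts}(d) now give the theorem.
\end{proof}

\section{Final remarks}\label{final}

\noindent
{\bf A.} For SRW on graphs with bounded degrees, recurrence is invariant under
rough isometries. For GRW this fails in the class of $\Z$, by Theorem
\ref{ladder}, and in the class of $\Z^d$ for every $d\ge3$, by Theorem
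\ref{euclid}.

\smallskip\noindent
{\bf B.} Proposition \ref{positive}(a) applies to the graphs of Theorem
\ref{nonamen}. On these graphs GRW returns to its starting point infinitely
often, although its expected range grows linearly. Their spectral radius is
close to $1$. We have not tried to optimize the constant $1/6$ in Proposition
\ref{positive}(b), and we do not know the largest constant that can replace it.

\smallskip\noindent
{\bf C.} In the proof of Theorem \ref{euclid}, the electrical network
\eqref{laplace} is invariant under all translations of $\Z^d$. Only the
directions of the valves refer to the origin, and SRW does not detect them in
its sequence of moves between distinct points of $\Z^d$. Our argument needs
these directions. It gives no information on periodic lattices of odd degree,
nor on non-amenable Cayley graphs of odd degree beyond Proposition
\ref{positive}.

\end{document}
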